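\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\T{{\mathbb T}}
\def\G{{\mathbf G}}\def\g{{\mathbf g}}\def\h{{\mathbf h}}\def\e{{\mathbf e}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}
\def\bS{{\mathbb S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[On the optimal regularity of Gabor frames]{On the optimal regularity of Gabor frames\\ along arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev regularity that can be guaranteed in Bekka's existence theorem for Gabor frames. Every lattice of density one in $\R^{2d}$ carries a Gabor orthonormal basis whose window satisfies $g,\hat g\in H^s(\R^d)$ for all $s<\frac12$. If $d>1$, then for a residual set of these lattices no frame window has this property for any $s>\frac12$. The optimal exponent is thus half of the Balian--Low exponent, which is known to be optimal for rational lattices. Both results hold for any number of windows.
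\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
Write $\e(y)=e^{2\pi iy}$. A point $z=(x,\omega)\in\R^{2d}$ acts on $L^2(\R^d)$ by the time-frequency shift
$$
\pi(z)f(y)=\e\big(\omega\cdot(y-x/2)\big)f(y-x).
$$
Given windows $\g=(g_1,\dots,g_r)$ in $L^2(\R^d)$ and a lattice $\Lambda\subset\R^{2d}$, we consider the Gabor system
$$
\G(\g,\Lambda)=\{\pi(\lambda)g_\ell:\lambda\in\Lambda,\ 1\le\ell\le r\}.
$$
It is a frame with bounds $A,B>0$ if $\sum_{\lambda,\ell}|\langle f,\pi(\lambda)g_\ell\rangle|^2$ lies between $A\|f\|^2$ and $B\|f\|^2$ for every $f$. We denote the covolume of $\Lambda$ by $\vol(\Lambda)$ and its density by $D(\Lambda)=1/\vol(\Lambda)$. We call $\Lambda$ \emph{rational} if the standard symplectic form takes rational values on it.

\subsection{}
Bekka \cite{Bekka} proved that every lattice with $D(\Lambda)\ge1$ carries a frame with one window in $L^2(\R^d)$. The existence problem for regular Gabor frames asks how much better this window can be chosen.

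Schwartz windows exist for all irrational and many rational lattices with $D(\Lambda)>1$ \cite{JL,ETV}. De Dios Pont, Liehr and Taylor \cite{DLT} discovered that they do not always exist when $d>1$: a lattice containing $\Z^{2d}$ with index $N$ admits a frame with $r$ Schwartz windows precisely when $rN>d$. Building on this, Caragea, Kolountzakis and Pfander \cite{CKP,CP} classified all lattices that admit Schwartz windows. Caragea and Pfander \cite{CP} also determined the attainable regularity of a single window in the scale of modulation spaces. Their classification covers every lattice, except for the irrational lattices of density one.

\subsection{}
For $d>1$, all lattices of density one outside a meager null set are irrational. We show that the worst case of the existence problem occurs among them. For $s,s'>0$, let $\cH^{s,s'}$ be the space of all $g\in L^2(\R^d)$ with
$$
\int_{\R^d}|y|^{2s}|g(y)|^2\,dy+\int_{\R^d}|\xi|^{2s'}|\hat g(\xi)|^2\,d\xi<\infty,
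$$
and put $\cH^s=\cH^{s,s}$. The following is known.
\begin{itemize}
\item A frame window in $\cH^1$ exists if and only if $D(\Lambda)>1$ \cite[Theorem 1.1]{CP}. The necessity is the Balian--Low theorem for general lattices \cite{GHHK,LPV}.
\item A rational lattice of density one admits a frame window in $\cH^s$ if and only if $s<1$ \cite[Theorem 1.7]{CP}. For $d=1$ this covers all lattices of density one; see also \cite{BCGP}.
\end{itemize}
To our knowledge, for a general lattice of density one neither existence nor non-existence was known for any $s\in(0,1)$.

\begin{theorem}\label{thm:half}
For every $d>1$ there is a lattice $\Lambda\subset\R^{2d}$ with $D(\Lambda)=1$ such that no $g\in\bigcup_{s>1/2}\cH^s$ generates a frame $\G(g,\Lambda)$. The exponent is optimal: every lattice with $D(\Lambda)\ge1$ admits a frame window in $\bigcap_{s<1/2}\cH^s$.
\end{theorem}

The regularity exponent in Bekka's theorem is therefore $1$ in dimension one and $\frac12$ in every higher dimension.

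\subsection{}
Theorem \ref{thm:half} comes from a more precise multi-window statement. Let $\cL_r$ be the space of lattices in $\R^{2d}$ with $rD(\Lambda)=1$, which is the critical density for $r$ windows. It is a locally compact space, in which convergence means convergence of suitable bases.

\begin{theorem}\label{thm:main}
Let $d,r\in\N$.
\begin{enumerate}
\item If $d>1$, then there is a dense $G_\delta$ subset of $\cL_r$ whose elements $\Lambda$ have the following property. If $s,s'>0$ and $\max(s,s')>\frac12$, then $\G(\g,\Lambda)$ is not a frame for any $g_1,\dots,g_r\in\cH^{s,s'}$.
\item For every $\Lambda\in\cL_r$ there is an orthonormal basis $\G(\g,\Lambda)$ of $L^2(\R^d)$ with
\begin{equation}\label{eq:moment}
\sum_{\ell=1}^r\int_{\R^d}\frac{|y|}{\log^3(2+|y|)}\big(|g_\ell(y)|^2+|\hat g_\ell(y)|^2\big)\,dy\le C.
\end{equation}
In particular, $g_\ell\in\cH^{s,s'}$ whenever $\max(s,s')<\frac12$. The constant $C$ is uniform on compact subsets of $\cL_r$.
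\end{enumerate}
\end{theorem}

\subsection{}
For $\Z^{2d}$, smoothness can be traded for decay; see \cite{Gautam} for $d=1$. For example, the indicator function of the unit cube generates an orthonormal basis and lies in $\cH^{s,s'}$ for all $s$ and all $s'<\frac12$. Part (1) rules out such a trade. In particular, its lattices admit no compactly supported frame window of positive Sobolev regularity. Compactly supported windows of orthonormal bases in dimension one were characterized by Liehr \cite{Liehr}.

Part (1) also shows that the classification in \cite{CP} does not extend to irrational lattices. By the standard embeddings, it excludes windows in the modulation space $M^p_s$ when $p\le2$ and $s>\frac12$, and when $p>2$ and $s>d+\frac12-\frac{2d}p$. The thresholds for rational lattices of density one are $2-\frac2p$ and $d+1-\frac{2d}p$, respectively. These are larger for every $p>\frac43$.

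We do not decide the endpoint $\max(s,s')=\frac12$. We also leave open the exact exponent for lattices outside the residual set, for instance for almost every lattice.

\subsection{}
The obstruction in \cite{DLT} is that certain Zak transforms must have a common zero. Ours is that the ambiguity function
$$
\cA_\g(z)=\sum_{\ell=1}^r\langle\pi(z)g_\ell,g_\ell\rangle
$$
must have a simple zero.

\begin{theorem}\label{thm:simple}
Let $\Lambda\in\cL_r$ contain $Q\Z^{2d}$, where $Q\in\N$. Suppose that $\G(\g,\Lambda)$ is an orthonormal basis and that $\int|y_1||g_\ell(y)|^2dy<\infty$ for all $\ell$. Then there is a nonzero $m=(x,\omega)\in Q\Z^{2d}$ with $x_1=0$ such that
$$
\cA_\g(m)=0,\qquad \partial_{\omega_1}\cA_\g(m)\neq0.
$$
\end{theorem}

The ambiguity function of an orthonormal basis vanishes at the nonzero points of both $\Lambda$ and its adjoint lattice. When $d>1$, we can approach $\Lambda$ within $\cL_r$ so that these two families of zeros collide in the direction $\omega_1$. A uniform regularity bound would then produce double zeros in the limit. This and Baire's theorem give part (1) of Theorem \ref{thm:main}. Part (2) rests on a multiscale construction, which is outlined in Section \ref{sec:idea}.

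\section{Preliminaries}

\subsection{Modules}
Put $n=2d$, $J(x,\omega)=(\omega,-x)$ and $\sigma(z,z')=Jz\cdot z'$. Then
$$
\pi(z)\pi(z')=\e(\sigma(z,z')/2)\,\pi(z+z').
$$
We write $\Lambda^*$ for the dual lattice of $\Lambda$ and $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subseteq\Z\}$ for its adjoint lattice.

On $\ell^2(\Lambda)$ define $U_\lambda\delta_\mu=\e(\sigma(\lambda,\mu)/2)\delta_{\lambda+\mu}$. A \emph{module} is a Hilbert space $E$ with unitaries $U_\lambda$, $\lambda\in\Lambda$, that admits an isometry $j:E\to\ell^2(\Lambda)^k$ commuting with all $U_\lambda$, for some finite $k$. An \emph{intertwiner} is a bounded operator between modules that commutes with all $U_\lambda$.

Let $\epsilon_\ell$ be the vector $\delta_0$ in the $\ell$-th copy of $\ell^2(\Lambda)$. For an intertwiner $A:E\to E$ set
$$
\Tr A=\sum_{\ell=1}^k\langle jAj^*\epsilon_\ell,\epsilon_\ell\rangle.
$$
This is a faithful normal trace, independent of $j$. We write $\dim E=\Tr 1$ and $\|A\|_p=(\Tr|A|^p)^{1/p}$. These norms satisfy H\"older's inequality. We need two known facts.

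\begin{lemma}\label{lma:known}
\begin{enumerate}
\item With $U_\lambda=\pi(\lambda)$, the space $L^2(\R^d)$ is a module of dimension $\vol(\Lambda)$ \textup{\cite{Bekka,Enstad}}.
\item If $\Lambda\cap\Lambda^\circ=\{0\}$, then the $U_\lambda$ generate a factor on $\ell^2(\Lambda)$ \textup{\cite{Kleppner}}. Hence there is a nonzero intertwiner between any two nonzero modules.
\end{enumerate}
\end{lemma}

\subsection{Connections}
A \emph{connection} on a module is a strongly continuous family of unitaries $T_t$, $t\in\R^n$, with
$$
T_tU_\lambda T_t^*=\e(t\cdot\lambda)U_\lambda.
$$
We use $T_t\delta_\mu=\e(t\cdot\mu)\delta_\mu$ on $\ell^2(\Lambda)$, and $T_t=\pi(J^{-1}t)$ on $L^2(\R^d)$. Direct sums carry the direct sum of the connections. If $A$ is an intertwiner, then so is $\alpha_t(A)=T_tAT_t^*$. Computing the trace with $\alpha_t(j)$ in place of $j$, and using $T_t\epsilon_\ell=\epsilon_\ell$, we see that $\alpha_t$ preserves $\Tr$.

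The intertwiners $\ell^2(\Lambda)^r\to L^2(\R^d)$ are the bounded synthesis operators $S_\g$ of the systems $\G(\g,\Lambda)$, where $g_\ell=S_\g\epsilon_\ell$. Writing $\|\g\|^2=\sum_\ell\|g_\ell\|^2$, we have
\begin{equation}\label{eq:synthesis}
\|S_\g\|_2=\|\g\|,\qquad \alpha_t(S_\g)=S_{T_t\g}.
\end{equation}

\subsection{Frames at the critical density}
The first assertion below is the Wexler--Raz relation. The proof of the second is a trace version of a bound for polar factors from \cite{Li}.

\begin{lemma}\label{lma:critical}
Let $\Lambda\in\cL_r$.
\begin{enumerate}
\item If $\G(\g,\Lambda)$ is an orthonormal basis, then $\cA_\g=0$ on $(\Lambda\cup\Lambda^\circ)\setminus\{0\}$.
\item Let $0<s,s'<1$. If $\Lambda$ carries a frame with $r$ windows in $\cH^{s,s'}$, then it carries an orthonormal basis with $r$ windows in $\cH^{s,s'}$.
\item Let $\Lambda_k\to\Lambda$ be arbitrary lattices, and let $\g_k\to\g$ in $L^2(\R^d)^r$ with $\|\g\|^2=r$. If every $\G(\g_k,\Lambda_k)$ has upper frame bound $1$, then $\G(\g,\Lambda)$ is an orthonormal basis.
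\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\Lambda$ this is orthogonality. For $\mu\in\Lambda^\circ$, the operator $\pi(\mu)$ is an intertwiner, and $j=S_\g^*$ gives $\Tr\pi(\mu)=\cA_\g(\mu)$. Since $\alpha_t(\pi(\mu))=\e(t\cdot\mu)\pi(\mu)$, this trace vanishes for $\mu\ne0$.

(2) Let $\G(\g,\Lambda)$ be a frame with lower bound $A$, and put $S=S_\g$. As $S$ is onto, $\dim\ker S=r-\vol(\Lambda)=0$. So $S=W|S|$ with $|S|\ge\sqrt A$ and a unitary intertwiner $W=S_\h$. For $S'=\alpha_t(S)$ and $W'=\alpha_t(W)$,
\begin{align*}
\operatorname{Re}\Tr\big((W-W')^*(S-S')\big)&=\tfrac12\Tr\big(|W-W'|^2(|S|+|S'|)\big)\\
&\ge\sqrt A\,\|W-W'\|_2^2.
\end{align*}
By Cauchy--Schwarz and \eqref{eq:synthesis}, we get $\|\pi(z)\h-\h\|\le A^{-1/2}\|\pi(z)\g-\g\|$ for all $z$. Now use the identity
$$
\int|y|^{2s}|f(y)|^2dy=c_{d,s}\int\|\pi(0,\omega)f-f\|^2|\omega|^{-d-2s}d\omega
$$
and its analogue for $\hat f$.

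(3) By Fatou's lemma, $\G(\g,\Lambda)$ has upper frame bound $1$. Thus $\|g_\ell\|\le1$, and $\|\g\|^2=r$ forces $\|g_\ell\|=1$. Unit vectors with upper frame bound $1$ are orthonormal. Their closed span is a submodule of dimension $r=\dim L^2(\R^d)$, so it is the whole space.
\end{proof}

\section{Proof of Theorem \ref{thm:simple}}

We combine the Zibulski--Zeevi matrix \cite{ZZ} with the classical Fourier series formula for the winding number of a loop of class $H^{1/2}$; compare \cite{BN}.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $\mathcal M$ be the set of nonzero $(x,\omega)\in Q\Z^{2d}$ with $x_1=0$. By orthogonality, $\cA_\g=0$ on $\mathcal M$. The moment condition gives
\begin{equation}\label{eq:derivative}
\partial_{\omega_1}\cA_\g(z)=2\pi i\sum_\ell\int(y_1-x_1/2)\,\pi(z)g_\ell(y)\,\overline{g_\ell(y)}\,dy.
\end{equation}
Suppose that this derivative also vanishes on $\mathcal M$.

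\smallskip\noindent\textbf{Step 1: passing to the sublattice.}
Let $\lambda$ run through representatives of $\Lambda/Q\Z^{2d}$, and list the functions $\pi(\lambda)g_\ell$ as $\h=(h_1,\dots,h_P)$. Then $P=Q^{2d}$ and $\G(\h,Q\Z^{2d})$ is orthonormal. Moreover, $\cA_\h(z)=\cA_\g(z)\sum_\lambda\e(\sigma(z,\lambda))$. Hence $\partial_{\omega_1}\cA_\h=0$ on $\mathcal M$.

\smallskip\noindent\textbf{Step 2: a unitary matrix.}
Let $y$ run through the $P$ points of $Q^{-1}\Z^d\cap[0,Q)^d$. For $u\in[0,1/Q)^d$ and $v\in[0,1)^d$ define a $P\times P$ matrix by
$$
H(u,v)_{y,\nu}=Q^{-d/2}\sum_{j\in\Z^d}h_\nu(u+y+Qj)\,\e(j\cdot v).
$$
For $j,k\in\Z^d$, the mean value of $\sum_yH_{y,\nu}\overline{H_{y,\nu'}}\,\e(Qk\cdot u+j\cdot v)$ equals
$$
\int_{\R^d}\e(Qk\cdot w)\,h_\nu(w-Qj)\,\overline{h_{\nu'}(w)}\,dw.
$$
By orthonormality, $H$ is therefore unitary almost everywhere.

\smallskip\noindent\textbf{Step 3: a constant function.}
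Write $v=(v_1,v')$ and $H=\sum_{l\in\Z}H_l(u,v')\e(lv_1)$. Put
$$
\Phi(u,v')=\sum_{l,y,\nu}(u_1+y_1+Ql)\,|H_l(u,v')_{y,\nu}|^2.
$$
By the moment condition, the series converges absolutely in $L^1$. For $j=(0,j')$, the computation of Step 2 and \eqref{eq:derivative} show that the mean value of $\Phi\,\e(Qk\cdot u+j'\cdot v')$ is $\pm(2\pi i)^{-1}\partial_{\omega_1}\cA_\h(Qj,Qk)$. By Step 1, $\Phi$ is constant almost everywhere.

\smallskip\noindent\textbf{Step 4: the winding number.}
The rows of $H$ are unit vectors, so
\begin{equation}\label{eq:Phi}
\Phi(u,v')=Pu_1+\sum_yy_1+Q\sum_ll\,\|H_l(u,v')\|_{HS}^2.
\end{equation}
For almost every $(u,v')$ we have $\sum_l|l|\|H_l\|_{HS}^2<\infty$. Let $\mathcal T$ be the Toeplitz operator with unitary symbol $v_1\mapsto H(u,v_1,v')$ on the $\C^P$-valued Hardy space. The positive operators $1-\mathcal T^*\mathcal T$ and $1-\mathcal T\mathcal T^*$ have ordinary traces
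$$
\sum_{l<0}|l|\,\|H_l\|_{HS}^2\quad\text{and}\quad\sum_{l>0}l\,\|H_l\|_{HS}^2.
$$
The difference of these traces is the Fredholm index of $\mathcal T$. So the last sum in \eqref{eq:Phi} is an integer. As $\Phi$ is constant, $Pu_1$ takes only countably many values outside a null set, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: non-existence}

Let $d>1$. Fix $s\in(\frac12,1)$, $s'\in(0,\frac12)$ and $M\in\N$. Let $K$ be the set of $r$-tuples of unit vectors satisfying
$$
\int|y|^{2s}|g_\ell|^2\,dy+\int|\xi|^{2s'}|\hat g_\ell|^2\,d\xi\le M,\qquad 1\le\ell\le r.
$$
By the Kolmogorov--Riesz theorem, $K$ is compact in $L^2(\R^d)^r$. Since $2s>1$, convergence in $K$ implies convergence in $L^2((1+|y|)dy)$. So by \eqref{eq:derivative},
\begin{equation}\label{eq:continuous}
(\g,z)\mapsto\partial_{\omega_1}\cA_\g(z)\quad\text{is continuous on }K\times\R^{2d}.
\end{equation}
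Also, $\|\pi(z)\g-\g\|\le C|z|^{s'}$ for $\g\in K$ and $|z|\le1$. For $z,z'$ in a bounded set, this gives
\begin{equation}\label{eq:holder}
|\cA_\g(z)-\cA_\g(z')|\le C|z-z'|^{s'},\qquad\g\in K.
\end{equation}

\begin{lemma}\label{lma:nowhere}
The set $F_K$ of all $\Lambda\in\cL_r$ that carry an orthonormal basis $\G(\g,\Lambda)$ with $\g\in K$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
Closedness follows from the compactness of $K$ and Lemma \ref{lma:critical}(3). Suppose that $F_K$ has nonempty interior. Since $\mathrm{SL}_n(\Q)$ is dense in $\mathrm{SL}_n(\R)$, the interior contains a lattice $\Lambda\subset\Q^{2d}$. Choose $Q\in\N$ with $Q\Z^{2d}\subseteq\Lambda\cap\Lambda^\circ$.

\smallskip\noindent\textbf{Step 1: deforming the lattice.}
Let $e_*$ be the unit vector in the direction $\omega_1$. Let $\kappa(z)$ be a linear form in $x_2,\dots,x_d,\omega_2,\dots,\omega_d$ whose coefficients are linearly independent over $\Q$. For small $\varepsilon>0$ put $\eta=\varepsilon^{2/s'}$ and
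$$
Lz=z+(\varepsilon\kappa(z)+\eta\omega_1)e_*.
$$
Let $B$ divide the coordinate $\omega_2$ by $1+\eta$, and let $B'$ multiply the coordinate $x_2$ by $1+\eta$. Here we use $d>1$.

Since $\det BL=1$, the lattices $\Lambda_\varepsilon=BL\Lambda$ lie in $\cL_r$ and tend to $\Lambda$. For small $\varepsilon$ they carry orthonormal bases with windows $\g_\varepsilon\in K$. Along a sequence $\varepsilon\to0$ we have $\g_\varepsilon\to\g\in K$. By Lemma \ref{lma:critical}(3), $\G(\g,\Lambda)$ is an orthonormal basis.

\smallskip\noindent\textbf{Step 2: colliding zeros.}
Let $m\in\mathcal M$, that is, $0\ne m\in Q\Z^{2d}$ and the $x_1$-coordinate of $m$ vanishes. Then $\sigma(e_*,m)=0$. For $\lambda\in\Lambda$ it follows that
$$
\sigma(BL\lambda,B'm)=\sigma(L\lambda,m)=\sigma(\lambda,m)\in\Z.
$$
Thus $BLm\in\Lambda_\varepsilon$ and $B'm\in\Lambda_\varepsilon^\circ$. By Lemma \ref{lma:critical}(1), $\cA_{\g_\varepsilon}$ vanishes at both points.

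Suppose first that $\kappa(m)\ne0$. We have $BLm=m+\varepsilon\kappa(m)e_*+O(\eta)$ and $B'm=m+O(\eta)$. By \eqref{eq:holder},
$$
\cA_{\g_\varepsilon}(m+\varepsilon\kappa(m)e_*)-\cA_{\g_\varepsilon}(m)=O(\eta^{s'})=O(\varepsilon^2).
$$
Dividing by $\varepsilon$ and using \eqref{eq:continuous}, we get $\partial_{\omega_1}\cA_\g(m)=0$.

If $\kappa(m)=0$, then $m$ is a nonzero multiple of $e_*$. In this case $BLm=(1+\eta)m$ and $B'm=m$, and \eqref{eq:continuous} again gives $\partial_{\omega_1}\cA_\g(m)=0$.

So $\partial_{\omega_1}\cA_\g$ vanishes on all of $\mathcal M$, contrary to Theorem \ref{thm:simple}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Remove from $\cL_r$ the sets $F_K$ and $J^{-1}F_K$, for all $M\in\N$ and all rational $s,s'$ as above. By Baire's theorem, a dense $G_\delta$ set remains.

Suppose that a lattice $\Lambda$ in this set carries a frame with windows in $\cH^{s,s'}$, where $s>\frac12$ and $s'>0$. Decreasing the exponents, we may assume that they are rational with $s<1$ and $s'<\frac12$. Lemma \ref{lma:critical}(2) then puts $\Lambda$ in some $F_K$, a contradiction. If instead $s'>\frac12$, the same argument applies to the frame $\G(\hat\g,J\Lambda)$.
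\end{proof}

\section{Proof of Theorem \ref{thm:main}: existence}

\subsection{Construction idea}\label{sec:idea}
By \eqref{eq:synthesis}, we need a unitary intertwiner $\ell^2(\Lambda)^r\to L^2(\R^d)$ that varies slowly under $\alpha_t$. Both $\ell^2(\Lambda)$ and $L^2(\R^d)$ belong to the family of Heisenberg modules, and neighboring members of this family satisfy three-term relations $E''\cong E'\oplus E^N$. At each scale $R=2^k$, we use these relations to rewrite the difference of our two modules in terms of Heisenberg modules of total dimension $O(R^{-2})$. A lattice reduction algorithm selects the relations, and keeps the cost of each scale bounded. This yields an approximate isomorphism after an auxiliary module is added to both sides. An averaging argument then removes the auxiliary module at no cost.

The algebraic framework is classical. Heisenberg modules and their connections are due to Connes and Rieffel \cite{CR,R88}, and the lattice of Chern characters to Elliott \cite{Elliott}. The action of the integral orthogonal group and its spinor description come from \cite{RS,Schwarz}. Lemma \ref{lma:three} is modeled on Rieffel's projections \cite{R81}, and Lemma \ref{lma:LLL} adapts the LLL algorithm \cite{LLL}; see \cite{GHN} for a symplectic analogue. Lemma \ref{lma:cancel} uses the transfer function of a unitary operator matrix \cite{SNF}. What we add are estimates that are uniform in the lattice.

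\subsection{Reduction to transcendental lattices}
Let $\Lambda$ have the basis $\lambda_1,\dots,\lambda_n$, and put $\theta_{ij}=\sigma(\lambda_i,\lambda_j)$. Call $\Lambda$ \emph{transcendental} if the $\theta_{ij}$, $i<j$, are algebraically independent over $\Q$. Then $\Lambda\cap\Lambda^\circ=\{0\}$. The map from bases to $(\theta_{ij})_{i<j}$ is a submersion, so transcendental lattices are dense among all lattices.

Fix a basis of a lattice $\Lambda_0\in\cL_r$ and a compact neighborhood of it in $\mathrm{GL}_n(\R)$. From now on, $\Lambda$ is a transcendental lattice with a basis in this neighborhood. Constants $C$ depend only on $d$, $r$ and the neighborhood. At the end we let $\Lambda\to\Lambda_0$.

\subsection{Spinors}
Consider the following lattice in $\R^{2n}$ and integral symmetric form on it:
\begin{gather*}
\Gamma=\{(\lambda,t)\in\Lambda\times\R^n:t+J\lambda\in\Lambda^*\},\\
\big((\lambda,t)\,|\,(\lambda',t')\big)=t\cdot\lambda'+t'\cdot\lambda.
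\end{gather*}
A basis $\cB=(\gamma_{\pm1},\dots,\gamma_{\pm n})$ of $\Gamma$ is \emph{hyperbolic} if $(\gamma_i|\gamma_j)=\delta_{i,-j}$. With $(\lambda_i^*)$ dual to $(\lambda_i)$, one such basis is
$$
\cB_0:\qquad\gamma_i=(0,\lambda_i^*),\quad\gamma_{-i}=(\lambda_i,-J\lambda_i),\qquad1\le i\le n.
$$

An element $\gamma=(\lambda,t)$ acts on the exterior algebra $\bigwedge\R^n$ by $\gamma\psi=\lambda\wedge\psi+\iota_t\psi$, where $\iota_t$ is contraction. Then $\gamma\gamma'+\gamma'\gamma=(\gamma|\gamma')$. Using $\cB_0$, let $\bS$ be the $\Z$-span of the elements
$$
\gamma_{-i_1}\cdots\gamma_{-i_k}1,\qquad 0\le k\le n,\quad1\le i_1<\dots<i_k\le n.
$$
It is a $\Gamma$-invariant lattice in $\bigwedge\R^n$. For even $k$, the scalar (degree zero) part of this element is, up to sign, the Pfaffian of $(\theta_{ij})_{i,j\in\{i_1,\dots,i_k\}}$. These Pfaffians are linearly independent over $\Q$. Hence
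\begin{equation}\label{eq:scalar}
\text{every nonzero even element of $\bS$ has nonzero scalar part.}
\end{equation}

Now let $\cB$ be any hyperbolic basis. Let $I$ run through the $2^n$ index sets that contain exactly one of $i,-i$ for each $i$. The operators $P_I=\prod_{i\in I}\gamma_i\gamma_{-i}$ are complementary idempotents, and the range of $P_I$ is the joint kernel of the $\gamma_i$, $i\in I$. If $I'$ arises from $I$ by replacing $-k$ with $k$, then $\gamma_k:P_I\bS\to P_{I'}\bS$ is a bijection with inverse $\gamma_{-k}$. Therefore
$$
\bS=\bigoplus_I\Z\psi_I,\qquad P_I\bS=\Z\psi_I.
$$
Each $\psi_I$ is even or odd, because $P_I$ preserves parity. We call the even elements $\pm\psi_I$ the \emph{basic spinors} of $\cB$.

For $R\ge1$ define Euclidean norms on $\R^{2n}$ and on $\bigwedge\R^n$ by
$$
\|(\lambda,t)\|_R^2=R^{-2}|\lambda|^2+R^2|t|^2,\qquad\|\psi\|_R^2=\sum_kR^{-2k}|\psi^{(k)}|^2,
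$$
where $\psi^{(k)}$ is the part of degree $k$. The \emph{$R$-defect} of $\cB$ is the product of the $2n$ numbers $\|\gamma_i\|_R$. We have $|(\gamma|\gamma')|\le\|\gamma\|_R\|\gamma'\|_R$ and $\|\gamma\psi\|_R\le\sqrt2\|\gamma\|_R\|\psi\|_R$. So if the $R$-defect is at most $\Delta$, then
\begin{equation}\label{eq:orth}
1\le\|\gamma_i\|_R\|\gamma_{-i}\|_R\le\Delta,\qquad\sum_I\|P_I\psi\|_R\le C\Delta\|\psi\|_R.
\end{equation}
A nonzero $(\lambda,t)\in\Gamma$ has $\lambda\ne0$ or $t\in\Lambda^*\setminus\{0\}$, so its norm is at least $1/(CR)$. By \eqref{eq:orth}, $\|\gamma_i\|_R\le C\Delta R$. Thus
\begin{equation}\label{eq:size}
|\lambda|\le C\Delta R^2,\quad|t|\le C\Delta\qquad\text{for every }(\lambda,t)\in\cB.
\end{equation}

\subsection{Heisenberg modules}
Regard $\Omega\in\bigwedge^2\R^n$ as the alternating form $\Omega(t,t')=t'\cdot\iota_t\Omega$. A nonzero module $E$ with a connection is a \emph{Heisenberg module} of curvature $\Omega$ if
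$$
T_tT_{t'}=\e(-\Omega(t,t')/2)\,T_{t+t'}.
$$
Put $\ch E=\dim E\cdot\exp\Omega\in\bigwedge\R^n$. We say that $E$ \emph{realizes} $\psi$ if $\ch E=\pm\psi$. Note that
\begin{equation}\label{eq:mass}
\dim E\,(R^2+|\Omega|)\le2R^2\|\ch E\|_R.
\end{equation}

The module $\ell^2(\Lambda)$ realizes $1$, which is a basic spinor of $\cB_0$. The module $L^2(\R^d)$ has curvature $-\sigma$. It realizes the basic spinor $\gamma_{-1}\cdots\gamma_{-n}1$ of $\cB_0$. Indeed, both this spinor and $\vol(\Lambda)\exp(-\sigma)$ are annihilated by $\gamma_{-1},\dots,\gamma_{-n}$, and both have a part of top degree with norm $\vol(\Lambda)$.

For $\gamma=(\lambda,t)\in\Gamma$ put
$$
V_\gamma=U_\lambda T_t,\qquad c(\gamma)=\lambda+\iota_t\Omega\in\R^n.
$$
By the definition of $\Gamma$, the unitary $V_\gamma$ is an intertwiner. Direct computation gives
\begin{equation}\label{eq:c}
\begin{gathered}
\alpha_{t'}(V_\gamma)=\e(t'\cdot c(\gamma))V_\gamma,\\
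\gamma(\exp\Omega\wedge w)=\exp\Omega\wedge(c(\gamma)\wedge w+\iota_tw).
\end{gathered}
\end{equation}

\begin{lemma}\label{lma:unique}
Let $E$ and $F$ realize the same basic spinor, and let $\Omega$ be their curvature. There is a unitary intertwiner $W:E\to F$ with
$$
\|\alpha_t(W)-W\|_1\le C\dim E\,(1+|\Omega|)\,|t|,\qquad t\in\R^n.
$$
\end{lemma}

\begin{proof}
Every $\lambda\in\Lambda$ extends to some $(\lambda,t)\in\Gamma$ with $|t|\le C$. So every point of $\R^n$ lies within $\rho=C(1+|\Omega|)$ of the group $c(\Gamma)$.

The spinor is annihilated by $n$ linearly independent elements $\beta_i=(\mu_i,t_i)$ of $\Gamma$. By \eqref{eq:c}, $c(\beta_i)=0$. Hence the $t_i$ form a basis of $\R^n$, and the $V_{\beta_i}$ commute with all $U_\lambda$, with all $T_t$, and with each other. Also, $t_i\cdot c(\gamma)=(\gamma|\beta_i)\in\Z$ for $\gamma\in\Gamma$. Thus $y\mapsto(\e(t_i\cdot y))_i$ maps the closed ball of radius $\rho$ onto $\T^n$.

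Apply a Borel right inverse of this map to $(V_{\beta_i})_i$. On each of $E$ and $F$ we obtain a commuting self-adjoint $n$-tuple $Z$, which commutes with all $U_\lambda$ and $T_t$, such that $V_{\beta_i}=\e(t_i\cdot Z)$ and $\|t\cdot Z\|\le\rho|t|$. Replace $T_t$ by $T_t\e(-t\cdot Z)$. This keeps the curvature and changes $T_t$ by at most $2\pi\rho|t|$ in norm. We may therefore assume that $T_{t_i}=U_{\mu_i}^*$ on both modules.

Since the curvatures agree, $\alpha$ is an action of $\R^n$ on the intertwiners $E\to F$. It now factors through the torus $\R^n/\sum_i\Z t_i$. By Lemma \ref{lma:known}(2) there is a nonzero intertwiner, and it has a nonzero Fourier coefficient for this action. The polar part of that coefficient is a nonzero partial isometry $W_1$ with $\alpha_t(W_1)=\e(t\cdot y)W_1$ for some $y\in\R^n$. Its initial and final projections commute with all $U_\lambda$ and $T_t$. Replacing $W_1$ by $W_1V_\gamma$ keeps these projections and adds $c(\gamma)$ to $y$. So we can arrange $|y|\le\rho$.

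Let $W$ be the sum of a maximal family of such partial isometries with orthogonal initial spaces and orthogonal final spaces. The modules $\ker W$ and $\ker W^*$ are invariant under the connections and have equal dimension. If they were nonzero, the preceding paragraph would enlarge the family. So $W$ is unitary, and $\|\alpha_t(W)-W\|\le2\pi\rho|t|$ in operator norm.
\end{proof}

The next lemma provides the three-term relations.

\begin{lemma}\label{lma:three}
Let $E$ be a Heisenberg module with $\psi=\ch E\in\bS$. Let $\gamma,\gamma'\in\Gamma$ satisfy $\gamma\gamma'\psi\notin\R\psi$. Then there are $a\in\R\setminus\Z$ and Heisenberg modules $E_b$, $b\in a+\Z$, with
$$
\operatorname{sgn}(b)\ch E_b=\gamma\gamma'\psi+(b-a)\psi.
$$
If $b'=b+N$ with $N\in\N$, then there is a unitary intertwiner
$$
W:\begin{cases}E_{b'}\to E_b\oplus E^N,&0<b,\\ E_{b'}\oplus E_b\to E^N,&b<0<b',\\ E_b\to E_{b'}\oplus E^N,&b'<0,\end{cases}
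$$
such that $\|\alpha_t(W)-W\|_1\le CN\dim E\,(|c(\gamma)|+|c(\gamma')|)\,|t|$.
\end{lemma}

\begin{proof}
Write $\gamma=(\mu,t_0)$, $c=c(\gamma)$, $c'=c(\gamma')$, $V=V_\gamma$, $V'=V_{\gamma'}$ and $a=t_0\cdot c'$. By \eqref{eq:c}, $VV'=\e(a)V'V$ and
$$
\gamma\gamma'\psi+(b-a)\psi=\psi\wedge(b+c\wedge c').
$$
The hypothesis gives $c\wedge c'\ne0$. By \eqref{eq:scalar}, $b\ne0$ for all $b\in a+\Z$. So we need a module of dimension $|b|\dim E$ and curvature $\Omega+c\wedge c'/b$.

\smallskip\noindent\textbf{Step 1: unrolling the spectrum of $V$.}
Write $V=\e(X_0)$, where $X_0$ is self-adjoint and its spectral measure is carried by $[0,1)$. Since $c\ne0$, equation \eqref{eq:c} gives $\Tr V^k=0$ for $k\ne0$. Thus $X_0$ is uniformly distributed with respect to $\Tr$, and it has no eigenvalues.

On $\widetilde E=\ell^2(\Z;E)$ let the $U_\lambda$ act diagonally, and put $X(\xi_k)_k=((k+X_0)\xi_k)_k$. For a bounded Borel set $I\subset\R$, the spectral subspace $\widetilde E(I)$ of $X$ is a module of dimension $|I|\dim E$. If $I$ is a half-open interval of length one, then $\Sigma(\xi_k)_k=\sum_k\xi_k$ maps $\widetilde E(I)$ unitarily onto $E$. Its inverse is $\xi\mapsto(\mathbf 1_I(k+X_0)\xi)_k$, which depends strongly continuously on the position of $I$.

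Let $B$ be a unitary on $E$ with $B^*VB=\e(\beta)V$, where $\beta\in\R$. There is a unique unitary $[B,\beta]$ on $\widetilde E$ that maps each $\widetilde E(I)$ onto $\widetilde E(I+\beta)$ and satisfies $\Sigma[B,\beta]=B\Sigma$ on finitely supported sequences. It is defined on each $\widetilde E([k,k+1))$ by inverting $\Sigma$ on $\widetilde E([k+\beta,k+1+\beta))$. By uniqueness, $[B,\beta][B',\beta']=[BB',\beta+\beta']$.

\smallskip\noindent\textbf{Step 2: the modules $E_b$.}
For $t\in\R^n$ put $p=t\cdot c$ and $q=t\cdot c'$. Define
$$
\widetilde T_t=[T_t,-p],\qquad Y=[V',b],\qquad T_t'=\widetilde T_t\,\e\big(-q(X-p/2)/b\big).
$$
We have $\widetilde T_tY=\e(q)Y\widetilde T_t$ and $Y^*XY=X+b$, so $T_t'$ commutes with $Y$. Let $p',q'$ correspond to $t'$. From $\widetilde T_{t'}^*X\widetilde T_{t'}=X-p'$ we obtain
$$
T'_tT'_{t'}=\e\Big(-\frac{\Omega(t,t')}2-\frac{pq'-qp'}{2b}\Big)T'_{t+t'}.
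$$
Moreover, $T_t'$ is strongly continuous in $t$ and $T'_tU_\lambda=\e(t\cdot\lambda)U_\lambda T'_t$.

Let $I_b$ be $[0,b)$ or $[b,0)$, according to the sign of $b$. Put $E_b=\widetilde E(I_b)$, and let $P$ be the projection onto it. Since $\widetilde E=\bigoplus_kY^kE_b$, an operator $A$ that commutes with $Y$ is a convolution with coefficients $PY^{-k}AP$. For $T_t'$ and $U_\lambda$, only finitely many coefficients are nonzero, locally uniformly in $t$. On such operators, $A\mapsto\sum_kPY^{-k}AP$ is a unital $*$-homomorphism. The images of the $T_t'$ therefore make $E_b$ a Heisenberg module of the required dimension and curvature.

\smallskip\noindent\textbf{Step 3: the intertwiner.}
Divide $[b,b')$ into $N$ unit intervals, and identify $\widetilde E([b,b'))$ with $E^N$ by means of $\Sigma$. The longest of the intervals $I_b$, $I_{b'}$, $[b,b')$ is the disjoint union of the other two; call it $I$. In each of the three cases, the domain and the target of $W$ are both $\widetilde E(I)$, equipped with two connections $T^+$ and $T^-$. We take $W$ to be the identity.

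Let $I'\subseteq I$ be the set of points at distance more than $|p|$ from $0,b,b+1,\dots,b'$. Then $|I\setminus I'|\le2(N+2)|p|$. Translation by $-p$ moves no point of $I'$ across one of these division points. Hence
$$
T_t^\pm=\widetilde T_t\,\e\big(-q\phi^\pm(X-p/2)\big)\quad\text{on }\widetilde E(I'),
$$
where $\phi^\pm(y)$ equals $y/b$, $y/b'$ or $0$ on the interval belonging to a summand $E_b$, $E_{b'}$ or $E^N$, respectively.

On $[b,b')$ we have $|\phi^+-\phi^-|\le1$. The rest of $I$ is $I_b\cap I_{b'}$, and there $|\phi^+-\phi^-|\le N/\max(|b|,|b'|)$. So $\int_I|\phi^+-\phi^-|\le2N$. On $\widetilde E(I')$, the operator $(T_t^+)^*T_t^-$ equals $\e(q(\phi^+-\phi^-)(X-p/2))$. Consequently,
\begin{align*}
\|\alpha_t(W)-W\|_1&=\|(T_t^+)^*T_t^--1\|_1\\
&\le\dim E\,\big(4(N+2)|p|+4\pi N|q|\big).\qedhere
\end{align*}
\end{proof}

Any two basic spinors of a hyperbolic basis are connected, up to sign, by steps $\psi\mapsto\gamma_k\gamma_l\psi$ with $k\ne\pm l$. Starting from $\ell^2(\Lambda)$, Lemma \ref{lma:three} thus realizes all basic spinors of $\cB_0$.

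\subsection{Changing the basis}
For $i\ne\pm j$ and $N\in\Z$, the \emph{move} $(i,j,N)$ is the substitution
$$
\gamma_i\mapsto\gamma_i+N\gamma_j,\qquad\gamma_{-j}\mapsto\gamma_{-j}-N\gamma_{-i}.
$$
It takes hyperbolic bases to hyperbolic bases. So does a \emph{relabeling}, by which we mean a permutation of the indices that commutes with $i\mapsto-i$. A relabeling changes neither the defect nor the set of basic spinors.

\begin{lemma}\label{lma:LLL}
There is $\Delta_0=\Delta_0(n)$ with the following property. A hyperbolic basis of $R$-defect at most $\Delta$ can be transformed by moves and relabelings into one of $R$-defect at most $\Delta_0$. The number of moves and all intermediate $R$-defects are bounded in terms of $n$ and $\Delta$ only.
\end{lemma}

\begin{proof}
All metric notions refer to $\|\cdot\|=\|\cdot\|_R$. The isometric involution $(\lambda,t)^\dagger=(R^2t,R^{-2}\lambda)$ satisfies $(\gamma|\gamma')=\langle\gamma^\dagger,\gamma'\rangle$.

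\smallskip\noindent\textbf{Step 1: coordinates.}
Let $L$ be the real span of $\gamma_1,\dots,\gamma_n$. Then $L^\perp=L^\dagger$, and the form $(\cdot|\cdot)$ vanishes on $L$ and on $L^\perp$. For $1\le i\le n$ write
$$
\gamma_i=\gamma_i^*+\sum_{j<i}\mu_{ij}\gamma_j^*,\qquad\gamma_{-i}=\eta_i+\sum_{j=1}^n\beta_{ij}\gamma_j,
$$
where the $\gamma_i^*$ are the Gram--Schmidt vectors and $\eta_i\in L^\perp$. Put $a_i=\|\gamma_i^*\|$. The $\eta_i^\dagger$ form the basis of $L$ dual to $\gamma_1,\dots,\gamma_n$, and $(\beta_{ij})$ is skew-symmetric. From $(\gamma_j^*|\gamma_{-j})=1$ and $\beta_{ij}=(\gamma_{-i}|\eta_j)$ we get
\begin{equation}\label{eq:coeff}
|\mu_{ij}|\le\|\gamma_i\|/a_j\le\|\gamma_i\|\|\gamma_{-j}\|,\qquad|\beta_{ij}|\le\|\gamma_{-i}\|\|\gamma_{-j}\|.
\end{equation}

\smallskip\noindent\textbf{Step 2: the algorithm.}
First relabel so that $\|\gamma_1\|\le\dots\le\|\gamma_n\|$ and $\|\gamma_i\|\le\|\gamma_{-i}\|$ for $i>0$. Then repeat the following round.

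Use the moves $(i,j,N)$ with $0<j<i$ to achieve $|\mu_{ij}|\le\frac12$, treating the indices $j$ in decreasing order for each $i$. Next use the moves $(-i,j,N)$ with $0<j<i$ to achieve $|\beta_{ij}|\le\frac12$. In each move, $-N$ is an integer nearest to the coefficient in question. If now $a_{i+1}<a_i/2$ for some $i$, exchange the labels $\pm i$ and $\pm(i+1)$. Otherwise, if $a_n>2$, exchange $n$ and $-n$. Otherwise stop.

At termination, $a_j\le2^na_i$ for $j\le i$, and all $a_i\le2^n$. So $\|\gamma_i\|\le Ca_i\le C$. The vector $\eta_i^\dagger$ is a combination of the $\gamma_j^*/a_j^2$, $j\ge i$, with bounded coefficients. Hence $\|\gamma_{-i}\|\le C/a_i+C\le C'/a_i$. These constants depend only on $n$, so the final defect is at most some $\Delta_0(n)$.

\smallskip\noindent\textbf{Step 3: the number of rounds.}
The moves of a round preserve $\Pi=\prod_{k=1}^n\|\gamma_1\wedge\dots\wedge\gamma_k\|$. An exchange of the first kind multiplies $\Pi$ by $(a_{i+1}^2/a_i^2+\mu_{i+1,i}^2)^{1/2}\le2^{-1/2}$. Since $\beta_{nn}=0$, an exchange of the second kind replaces $a_n$ by $\|\eta_n\|=1/a_n$, and so multiplies $\Pi$ by at most $\frac14$.

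For a lower bound, expand a nonzero $w\in\bigwedge^k\Gamma$, $k\le n$, in the initial sorted basis. Some coefficient $\langle w,\gamma_{-i_1}^\dagger\wedge\dots\wedge\gamma_{-i_k}^\dagger\rangle$ is a nonzero integer. By \eqref{eq:orth}, and because $\|\gamma_i\|\le\Delta^{1/2}$ and $\|\gamma_{-i}\|\ge1$ for $i>0$,
$$
\|w\|\ge\prod_{l=1}^k\|\gamma_{-i_l}\|^{-1}\ge\Delta^{-k}\prod_{l=1}^k\|\gamma_{i_l}\|\ge\Delta^{-2k}\|\gamma_1\|\cdots\|\gamma_k\|.
$$
So $\Pi$ never falls below $\Delta^{-n(n+1)}$ times its initial value. This bounds the number of rounds, and each round has at most $n^2$ moves.

Finally, by \eqref{eq:coeff}, every move $(i,j,N)$ that we used satisfies $|N|\le2\|\gamma_i\|\|\gamma_{-j}\|$. It therefore raises a defect $\Delta'$ to at most $\Delta'(1+2\Delta')^2$. Hence all intermediate defects are bounded.
\end{proof}

We now measure the cost of a move. Consider all realized basic spinors $\psi$ with positive scalar part, taken from all hyperbolic bases. Fix one realization $E(\psi)$ of each, choosing $\ell^2(\Lambda)$ and $L^2(\R^d)$ for the two spinors that they realize. Form the free abelian group on the symbols $[\psi]$, and set $[-\psi]=-[\psi]$. For an element $\xi$ with nonnegative coefficients, let $E(\xi)$ be the corresponding direct sum.

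We say that an element $\xi$ \emph{has modulus} $w(t)$ if $\xi=\xi^+-\xi^-$, where $\xi^\pm$ have nonnegative coefficients, and there is a unitary intertwiner
$$
W:E(\xi^+)\to E(\xi^-),\qquad\|\alpha_t(W)-W\|_1\le w(t)\quad(t\in\R^n).
$$
Taking direct sums and adjoints shows that moduli add under sums and differences.

If all basic spinors of $\cB$ are realized and $v=\sum_In_I\psi_I\in\bS$ is even, we put $[v]_\cB=\sum_In_I[\psi_I]$.

\begin{lemma}\label{lma:move}
Let $\cB'$ arise from $\cB$ by a move, and let both have $R$-defect at most $\Delta$. If the basic spinors of $\cB$ are realized, then so are those of $\cB'$. For even $v\in\bS$, the element $[v]_{\cB'}-[v]_\cB$ then has modulus
$$
C_\Delta\|v\|_R\min(1,R^2|t|).
$$
\end{lemma}

\begin{proof}
Let the move be $(i,j,N)$ with $N\ne0$. The automorphism $1+N\gamma_j\gamma_{-i}$ of $\bS$ conjugates the operators of $\cB$ into those of $\cB'$. So the basic spinors of $\cB'$ are, up to sign,
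$$
\psi_I'=\psi_I+N\varphi_I,\qquad\varphi_I=\gamma_j\gamma_{-i}\psi_I.
$$
If $\varphi_I=0$, nothing changes. Otherwise $i,-j\in I$, the element $\varphi_I$ is a basic spinor of $\cB$ different from $\pm\psi_I$, and $\psi_I=\gamma_i\gamma_{-j}\varphi_I$. Choose the sign of $\psi_I$ so that $\varphi_I$ has positive scalar part.

Apply Lemma \ref{lma:three} to $E(\varphi_I)$, $\gamma_i$ and $\gamma_{-j}$. The modules $E_a$ and $E_{a+N}$ realize $\psi_I$ and $\psi_I'$. Lemma \ref{lma:unique} identifies them with the fixed realizations. Composing, we get a unitary intertwiner $W$ for the element $[\psi_I']-[\psi_I]-N[\varphi_I]$. Put
$$
m_I=\|\psi_I'\|_R+\|\psi_I\|_R+|N|\|\varphi_I\|_R.
$$
By \eqref{eq:size} and \eqref{eq:mass}, the two lemmas give $\|\alpha_t(W)-W\|_1\le C\Delta\,m_IR^2|t|$. The domain of $W$ has dimension at most $m_I$, so this norm is also at most $2m_I$. By \eqref{eq:orth} for $\cB$, we have $m_I\le C\Delta\|\psi_I'\|_R$.

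Write $v=\sum_In_I'\psi_I'$. Then
$$
[v]_{\cB'}-[v]_\cB=\sum_{I:\,\varphi_I\ne0}n_I'\big([\psi_I']-[\psi_I]-N[\varphi_I]\big).
$$
By \eqref{eq:orth} for $\cB'$, we have $\sum_I|n_I'|\|\psi_I'\|_R\le C\Delta\|v\|_R$. Adding the moduli proves the lemma.
\end{proof}

\subsection{Cancelling a common summand}
Let $W=(W_{ij}):F_1\oplus G\to F_2\oplus G$ be a unitary intertwiner. For $|\zeta|<1$ define an intertwiner $F_1\to F_2$ by
$$
\Theta_W(\zeta)=W_{11}+\zeta W_{12}(1-\zeta W_{22})^{-1}W_{21}.
$$
Fix $0<\rho<1$, and write $\Av$ for the mean over the circle $|\zeta|=\rho$.

\begin{lemma}\label{lma:cancel}
Each $\Theta_W(\zeta)$ is a contraction, and
$$
\Av\Tr(1-\Theta_W^*\Theta_W)\le(1-\rho^2)\dim G.
$$
If $W'$ is another unitary intertwiner between the same modules, then
$$
\Av\|\Theta_W-\Theta_{W'}\|_1\le\|W-W'\|_1.
$$
\end{lemma}

\begin{proof}
Put $A=W_{12}(1-\zeta W_{22})^{-1}$ and $B=(1-\zeta W_{22})^{-1}W_{21}$. Form the row $X_W=(1,\zeta A)$ and the column $Y_W=(1,\zeta B)^T$. Then
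\begin{equation}\label{eq:transfer}
X_WW=(\Theta_W,A),\qquad WY_W=(\Theta_W,B)^T.
\end{equation}
Since $W_{21}W_{21}^*=1-W_{22}W_{22}^*$, a telescoping sum gives
$$
\Av BB^*=\sum_{k\ge0}\rho^{2k}W_{22}^k(1-W_{22}W_{22}^*)(W_{22}^*)^k\le1.
$$
Likewise $\Av A^*A\le1$. The second identity in \eqref{eq:transfer} and $W^*W=1$ yield $1-\Theta_W^*\Theta_W=(1-\rho^2)B^*B$. This proves the first two claims.

The off-diagonal entries of $X_W^*X_W$ and $Y_WY_W^*$ have mean zero. Hence $\Av X_W^*X_W\le1$ and $\Av Y_WY_W^*\le1$. By \eqref{eq:transfer},
$$
\Theta_W-\Theta_{W'}=X_W(W-W')Y_{W'}.
$$
Use the polar decomposition to write $W-W'=K_1K_2$ with $\|K_1\|_2^2=\|K_2\|_2^2=\|W-W'\|_1$. Then
\begin{align*}
\Av\|\Theta_W-\Theta_{W'}\|_1&\le\big(\Av\|X_WK_1\|_2^2\big)^{1/2}\big(\Av\|K_2Y_{W'}\|_2^2\big)^{1/2}\\
&\le\|W-W'\|_1.\qedhere
\end{align*}
\end{proof}

\subsection{Construction of a Gabor orthonormal basis}

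\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Let $\delta=|r-\vol(\Lambda)|$. It is positive because $\Lambda$ is transcendental, and we may assume $\delta\le1$. The even spinor $v=r-\ch L^2(\R^d)\in\bS$ has scalar part $\pm\delta$, and its other parts are bounded. Therefore
\begin{equation}\label{eq:v}
\|v\|_R\le CR^{-2},\qquad1\le R\le\delta^{-1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 1: running through the scales.}
The $1$-defect of $\cB_0$ is at most $C$, and doubling $R$ multiplies a defect by at most $4^n$. Starting from $\cB_0$, apply Lemma \ref{lma:LLL} successively for all $R=2^k\le\delta^{-1/2}$, $k\ge0$. At each scale there are at most $C$ moves, and all defects are at most $C$. Let $\cB$ be the last basis. By Lemma \ref{lma:move} and \eqref{eq:v}, the element $\xi=[v]_{\cB_0}-[v]_\cB$ has modulus
$$
w(t)=C\sum_{k\ge0}\min(4^{-k},|t|).
$$
For $|t|\le1$ we have $w(t)\le C|t|\log(2/|t|)$.

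Let $[v]_\cB=\chi^+-\chi^-$ be the decomposition into positive and negative parts. By \eqref{eq:orth} and \eqref{eq:v} at the last scale, $\dim E(\chi^\pm)\le C\delta$. Put
$$
\beta^+=r[1]+\chi^-,\qquad\beta^-=[\ch L^2(\R^d)]+\chi^+,
$$
so that $\xi=\beta^+-\beta^-$. Let $\xi=\xi^+-\xi^-$ be the decomposition that witnesses the modulus, and put $G=E(\xi^++\beta^-)=E(\xi^-+\beta^+)$. Add the identity of $E(\beta^++\beta^-)$ to the given unitary and permute the summands. This produces a unitary intertwiner
$$
W:\big(\ell^2(\Lambda)^r\oplus E(\chi^-)\big)\oplus G\to\big(L^2(\R^d)\oplus E(\chi^+)\big)\oplus G
$$
with $\|\alpha_t(W)-W\|_1\le w(t)$.

\smallskip\noindent\textbf{Step 2: approximate bases.}
Choose $\rho$ with $(1-\rho^2)\dim G\le\delta$. The block of $\Theta_W(\zeta)$ from $\ell^2(\Lambda)^r$ to $L^2(\R^d)$ is a contraction $S_{\g(\zeta)}$. So $\G(\g(\zeta),\Lambda)$ has upper frame bound $1$. Moreover,
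$$
0\le r-\|\g(\zeta)\|^2\le\Tr(1-\Theta_W^*\Theta_W)+\dim E(\chi^+),
$$
and by Lemma \ref{lma:cancel} the mean of the right side is at most $C\delta$.

We have $\alpha_t(\Theta_W)=\Theta_{\alpha_t(W)}$, and a difference $A$ of two contractions satisfies $\|A\|_2^2\le2\|A\|_1$. Lemma \ref{lma:cancel} and \eqref{eq:synthesis} therefore give
$$
\Av\|\pi(z)\g(\zeta)-\g(\zeta)\|^2\le C|z|\log(2/|z|),\qquad|z|\le1.
$$
For $k\ge1$, average this over $z=(0,\omega)$ with $|\omega|\le2^{-k}$, and over $z=(x,0)$ with $|x|\le2^{-k}$. The mean of $|\e(\omega\cdot y)-1|^2$ over $|\omega|\le2^{-k}$ is at least $1/C$ when $|y|\ge2^k$. Hence the tails
$$
\tau_k(\zeta)=\sum_\ell\int_{|y|\ge2^k}\big(|g_\ell(\zeta)|^2+|\widehat{g_\ell(\zeta)}|^2\big)\,dy
$$
satisfy $\Av\tau_k\le Ck2^{-k}$. By Markov's inequality, there is a single $\zeta$ with
$$
r-\|\g(\zeta)\|^2\le C\delta,\qquad\sum_{k\ge1}2^kk^{-3}\tau_k(\zeta)\le C.
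$$
The second inequality implies \eqref{eq:moment} for $\g(\zeta)$.

\smallskip\noindent\textbf{Step 3: the limit.}
Let $\Lambda\to\Lambda_0$ through transcendental lattices, so that $\delta\to0$. The windows from Step 2 satisfy \eqref{eq:moment} uniformly. By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2(\R^d)^r$ to some $\g$ with $\|\g\|^2=r$. By Fatou's lemma $\g$ satisfies \eqref{eq:moment}, and by Lemma \ref{lma:critical}(3) the system $\G(\g,\Lambda_0)$ is an orthonormal basis. The constant depends only on $d$, $r$ and the fixed neighborhood, so it is uniform on compact subsets of $\cL_r$.
\end{proof}

It remains to deduce Theorem \ref{thm:half}. Its first assertion is Theorem \ref{thm:main}(1) with $r=1$. Its second assertion is Theorem \ref{thm:main}(2) when $D(\Lambda)=1$. When $D(\Lambda)>1$, there is even a frame window in $\cH^1$, by \cite[Theorem 1.1]{CP}.

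\end{document}
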